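\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypo}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the stability estimate for hypoelliptic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $\L$ be an analytic sum of squares operator of step $k$ on a compact manifold.
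Laurent and L\'eautaud proved that a solution of $(\partial_t^2+\L)u=0$ can be recovered from its restriction to $]-T,T[\times\omega$ at cost $e^{c\Lambda^k}$, where $\Lambda$ is the frequency of the data, as soon as $T$ exceeds the largest sub-Riemannian distance to $\omega$.

We give a short proof of this theorem, with the same time and the same exponent, at every level of Sobolev regularity. It is Holmgren's duality argument, carried out with test functions that obey Cauchy's inequalities up to a finite order $N$. The results we quote are the linear Cauchy--Kovalevskaya theorem and the subelliptic estimate of H\"ormander and Rothschild--Stein. No Carleman estimate, microlocal analysis or sub-Riemannian geodesic is needed.

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Throughout, $\M$ is a compact connected manifold without boundary, carrying a positive density and real vector fields $X_1,\dots,X_m$. Adjoints being taken in $L^2(\M)$, we set
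\[
\L=\sum_{i=1}^m X_i^*X_i .
\]
We work under the two hypotheses of \cite{LL17}.

\begin{hypo}\label{a:bracket}
The $X_i$ and their iterated brackets of length at most $k$ span the tangent space at every point of $\M$.
\end{hypo}

\begin{hypo}\label{a:analytic}
$\M$, its density and $X_1,\dots,X_m$ are real-analytic.
\end{hypo}

The first one enters through the following classical result, see \cite{Hor67} and \cite[Theorem~17]{RS76}.

\begin{theorem}[H\"ormander, Rothschild--Stein]\label{t:RS}
Assumption~\ref{a:bracket} implies that $\L-\lambda$ is hypoelliptic for every $\lambda\in\C$, and that
\begin{equation}\label{e:sub}
\nor{f}{H^{1/k}(\M)}^2\le C\big((\L+1)f,f\big)_{L^2(\M)},\qquad f\in C^\infty(\M).
\end{equation}
\end{theorem}

Thus $L^2(\M)$ has an orthonormal basis of smooth eigenfunctions $\varphi_j$ of $\L$, with eigenvalues $0\le\lambda_j\to+\infty$. We denote by $\H^s_\L$ the space with norm $\nor{(1+\L)^{s/2}f}{L^2}$. For a pair $U=(u_0,u_1)$ we write
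\[
\nor{U}{s}=\nor{(u_0,u_1)}{\H^s_\L\times\H^{s-1}_\L}.
\]

A path $\gamma:[0,1]\to\M$ is horizontal if it is absolutely continuous and $\dot\gamma=\sum_i a_iX_i(\gamma)$ with $a_i\in L^1(0,1)$. Its length is $\int_0^1\sqrt{g(\gamma,\dot\gamma)}$, where
\[
g(x,v)=\inf\Big\{\sum_i a_i^2\ :\ v=\sum_i a_iX_i(x)\Big\}.
\]
The distance $d_\L(x_0,x_1)$ is the infimum of the lengths of horizontal paths joining $x_0$ to $x_1$.

\subsection{Main results}

We consider the hypoelliptic wave equation
\begin{equation}\label{e:wave}
(\partial_t^2+\L)u=0,\qquad (u,\partial_tu)|_{t=0}=U=(u_0,u_1).
\end{equation}
Our purpose is to give a new proof of the following theorem.

\begin{theorem}[Laurent--L\'eautaud]\label{t:main}
Suppose that Assumptions~\ref{a:bracket} and~\ref{a:analytic} hold. Let $\omega\subset\M$ be open and nonempty, let $T>\sup_{x\in\M}d_\L(x,\omega)$, and let $s>0$. There are $C,\kappa>0$ such that, for all $\mu\ge1$ and $U\in\H^s_\L\times\H^{s-1}_\L$, the solution of \eqref{e:wave} satisfies
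\begin{equation}\label{e:main}
\nor{U}{L^2\times\H^{-1}_\L}\le Ce^{\kappa\mu^k}\nor{u}{L^2(]-T,T[\times\omega)}+\frac1{\mu^s}\nor{U}{\H^s_\L\times\H^{s-1}_\L}.
\end{equation}
\end{theorem}

The case $s=1$ is the main theorem of \cite{LL17} (Theorem~1.13 of the 2017 preprint), and the general case is Theorem~1.31 there. Taking $s=1$ and $\mu=2\Lambda$, where $\Lambda=\nor{U}{1}/\nor{U}{0}$, gives the cost $e^{c\Lambda^k}$. For $U=(\varphi_j,0)$ this is the tunneling estimate $\nor{\varphi_j}{L^2(\omega)}\ge C^{-1}e^{-c\lambda_j^{k/2}}$. The sharpness of the time and of the exponent is discussed in \cite{LL17}.

We obtain all values of $s$ at once from a slightly more precise statement. Let $\Pi_\mu$ be the spectral projector on the span of the $\varphi_j$ with $1+\lambda_j\le\mu^2$. It acts on pairs componentwise.

\begin{theorem}\label{t:spectral}
Let $\L$, $\omega$ and $T$ be as in Theorem~\ref{t:main}. There are $C\geq 1$ and $\kappa>0$ such that, for all $\mu\ge1$ and $U\in L^2\times\H^{-1}_\L$, the solution of \eqref{e:wave} satisfies
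\begin{equation}\label{e:spectral}
\nor{U}{0}\le Ce^{\kappa\mu^k}\nor{u}{L^2(]-T,T[\times\omega)}+C\nor{(1-\Pi_\mu)U}{0}.
\end{equation}
\end{theorem}

Since $\nor{(1-\Pi_\mu)U}{0}\le\mu^{-s}\nor{U}{s}$, Theorem~\ref{t:main} follows by replacing $\mu$ with $C^{1/s}\mu$ in \eqref{e:spectral}.

\subsection{Comparison to other works}

\subsubsection{Previous works on quantitative unique continuation}

John globalized Holmgren's uniqueness theorem in \cite{John49} and proved local logarithmic stability estimates for it in \cite{John60}. For $k=1$, the global estimate with the sharp time and exponent is due to Lebeau \cite{Leb92}. Local logarithmic estimates cannot be iterated without loss, and Tataru \cite{Tat99} proposed to iterate low frequency estimates instead. This was carried out, on the basis of Carleman estimates and under weaker analyticity hypotheses than ours, by Bosi--Kurylev--Lassas \cite{BKL15} and, with the sharp exponent, by Laurent--L\'eautaud \cite{LL19}. The constants are studied further in \cite{FO25}. For $k>1$, qualitative unique continuation for $\L$ is due to Bony \cite{Bony69}, and domains of dependence for \eqref{e:wave} are studied by Burq--Zuily \cite{BZ23}.

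The only earlier proof of Theorem~\ref{t:main} that we know of is the one in \cite{LL17}. It has three parts, and each is replaced here.
\begin{itemize}
\item Its analytic input is the theory of \cite{LL19}: a Carleman estimate with a Gaussian Fourier multiplier, a complex analytic argument, and a calculus of regularized cutoffs in space and frequency. We use Section~\ref{s:holmgren} instead.
\item Its geometric part uses the density theorem of Rifford--Tr\'elat \cite{RT05} for normal minimizing geodesics, normal coordinates, explicit foliations and an iteration scheme. We use Lemma~\ref{l:geom}, which applies to any horizontal path.
\item These two parts give $s=k$. Smaller values of $s$, including $s=1$ when $k>1$, require a further series of frequency cutoff estimates \cite[Sections~3.3.3--3.3.4]{LL17}. Here all the remainders in the propagation are $L^2$ norms, and this part is not needed.
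\end{itemize}

\subsubsection{Origin of the ingredients}

The duality with the Cauchy--Kovalevskaya theorem is Holmgren's. The cutoffs of Lemma~\ref{l:test}(d) are those of Ehrenpreis \cite[Theorem~1.4.2]{Hor90}, which H\"ormander used in his proof of Holmgren's theorem by analytic wave front sets \cite{Hor71}. Definition~\ref{d:obs} follows the idea of \cite{Tat99,LL19} of propagating low frequency information with an exponentially small remainder, and it plays the role of the relation $\lhd$ of \cite{LL19}. Expressing uniqueness through the exterior normals of a closed set is due to Bony \cite{Bony69} and H\"ormander \cite[Sections~8.5--8.6]{Hor90}. Lemma~\ref{l:geom} is a variant of Bony's invariance theorem, proved by the ``proximal aiming'' method of control theory \cite[Chapter~4]{CLSW98}. What we have not found in the literature is the use of these tools in Theorem~\ref{t:holmgren}, where Holmgren's argument returns exactly the kind of estimate that it takes as input.

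\subsection{Sketch of the proof and plan of the paper}

Call a point \emph{observed} if, for test functions $f$ supported near it, one has
\[
\Big|\int uf\Big|\le\big(A^N\nor{u}{L^2(]-T,T[\times\omega)}+\eps^N\nor{u}{L^2}\big)\sum_{|\alpha|\le N}\frac{\sup|\partial^\alpha f|}{\alpha!}
\]
for all solutions $u$ and all $N$, where $\eps>0$ is arbitrary and $A$ depends on $\eps$. Cutoffs and analytic changes of variables cost a factor $C^N$, which is harmless because $\eps$ is arbitrary. The set $\Sigma$ of unobserved points can therefore be handled like the support of a distribution.

In Section~\ref{s:holmgren} we prove that $\Sigma$ obeys Holmgren's theorem. To do so we solve the adjoint Cauchy problem on a hyperplane $z_n=-\eta$, with source $(z_n+\eta)^{N+1}e^{-iz\cdot\zeta}$. The solution vanishes to such a high order on the hyperplane that, extended by zero and cut off, it is again an admissible test function.

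In Section~\ref{s:wave} we deduce that $\Sigma$ does not meet $\{t=0\}$. This controls the Euclidean frequencies $|\zeta|\le N$ of $u$ near $t=0$ at cost $A^N$. The subelliptic estimate takes care of the other frequencies once $N$ is a large multiple of $\mu^k$.

\subsection{Some remarks and further comments}

\begin{remark}
All estimates are propagated at one and the same value of $N$. Crossing a hypersurface only enlarges $A$, which is why no loss accumulates. The integer $k$ plays no role before the passage to high frequencies in Sections~\ref{s:step2} and~\ref{s:step3}.
\end{remark}

\begin{remark}
The proof needs analyticity in all variables. It does not cover the partially analytic operators with boundary that are also treated in \cite[Section~5]{LL17}.
\end{remark}

\section{A quantitative Holmgren theorem}\label{s:holmgren}

In this section $Z$ is a real-analytic manifold of dimension $n$ with a smooth positive density, $W\subset Z$ is open, and $P$ is a second order operator on $Z$ with analytic coefficients and principal symbol $p$. We set
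\[
\mathscr S=\{u\in L^2(Z):Pu=0\text{ in the sense of distributions}\}.
\]
All charts are analytic. In a chart, integrals and the transpose $P^t$ refer to Lebesgue measure, and $\widehat f(\zeta)=\int e^{-iz\cdot\zeta}f(z)\,dz$.

The letter $N$ denotes an integer $\ge1$. Constants $C$ may change from line to line, but never depend on $N$, on $\zeta$, on the functions being estimated, or on the parameters $\eps,\eps_1,\beta$ below. Constant factors and fixed powers of $N$ are absorbed into $C^N$.

\subsection{Test functions of order $N$}

For $f$ of class $C^N$ near a set $K\subset\R^n$, put
\[
|f|_{N,K}=\sum_{|\alpha|\le N}\frac1{\alpha!}\sup_K|\partial^\alpha f|,\qquad |f|_N=|f|_{N,\R^n}.
\]

\begin{lemma}\label{l:test}
Let $K\subset\R^n$ be compact.
\begin{itemize}
\item[(a)] $|f_1f_2|_{N,K}\le|f_1|_{N,K}|f_2|_{N,K}$ and $|\partial_jf|_{N,K}\le(N+1)|f|_{N+1,K}$.
\item[(b)] If $\mathcal U\subset\C^n$ is an open neighborhood of $K$, then $|f|_{N,K}\le C^N\sup_{\mathcal U}|f|$ for all $f$ holomorphic in $\mathcal U$.
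\item[(c)] If $\Phi$ is an analytic map from a neighborhood of $K$ to $\R^n$, then $|f\circ\Phi|_{N,K}\le C^N|f|_{N,\Phi(K)}$.
\item[(d)] Let $V\supset K$ be open. There are smooth functions $0\le\chi_N\le1$, equal to $1$ on a fixed neighborhood of $K$ and supported in a fixed compact subset of $V$, such that $|\chi_N|_N\le C^N$ and $\sup|\nabla\chi_N|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) follows from Leibniz's rule and the definition. Item (b) follows from Cauchy's inequalities, since there are at most $(N+1)^n$ multi-indices with $|\alpha|\le N$.

For (c), choose $r>0$ such that, on the polydisc of radius $r$ about any $z\in K$, the map $\Phi$ is holomorphic and $|\Phi-\Phi(z)|\le1$. Let $Q$ be the Taylor polynomial of degree $N$ of $f$ at $\Phi(z)$. Then $|Q\circ\Phi|\le|f|_{N,\Phi(K)}$ on that polydisc, and $Q\circ\Phi$ has the same derivatives at $z$ as $f\circ\Phi$ up to order $N$. Cauchy's inequalities give (c).

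For (d), take $\chi\in C_c^\infty(V;[0,1])$ equal to $1$ near $K$, and a smooth $\rho\ge0$ of integral $1$ supported in a sufficiently small ball about $0$. Set $\rho_N=N^n\rho(N\,\cdot)$ and $\chi_N=\chi*\rho_N*\dots*\rho_N$, with $N$ factors $\rho_N$. The convolution of these $N$ factors is supported in the same small ball, which gives the support properties. Also $\sup|\nabla\chi_N|\le\sup|\nabla\chi|$. For $|\alpha|\le N$, placing each derivative on a different factor $\rho_N$ gives $|\partial^\alpha\chi_N|\le(CN)^{|\alpha|}$. Hence $|\chi_N|_N\le\sum_\alpha(CN)^{|\alpha|}/\alpha!=e^{nCN}$.
\end{proof}

\subsection{Observed points}

\begin{definition}\label{d:obs}
A compact subset $K$ of a chart is \emph{observed in this chart} if, for every $\eps>0$, there is $A>0$ such that
\begin{equation}\label{e:obs}
\Big|\int uf\,dz\Big|\le\big(A^N\nor{u}{L^2(W)}+\eps^N\nor{u}{L^2(Z)}\big)|f|_N
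\end{equation}
for all $N\ge1$, all $u\in\mathscr S$ and all $f\in C^N$ supported in $K$. A point is \emph{observed} if it has a compact neighborhood that is observed in some chart. We denote by $\Sigma$ the set of points of $Z$ that are not observed.
\end{definition}

The set $\Sigma$ is closed in $Z$, and $\Sigma\cap W=\emptyset$ by the Cauchy--Schwarz inequality. It is always enough to prove \eqref{e:obs} with an extra factor $C^N$ on the right, since $\eps$ may be replaced with $\eps/C$.

\begin{lemma}\label{l:local}
In any chart, every compact set $K$ disjoint from $\Sigma$ is observed.
\end{lemma}

\begin{proof}
A change of chart $\Phi$ replaces $f$ in \eqref{e:obs} with $(f\circ\Phi)|\det\Phi'|$. By Lemma~\ref{l:test}(a)--(c), this costs a factor $C^N$. So each point of $K$ has a compact neighborhood that is observed in the given chart. We may then cover $K$ by finitely many compact sets $K_j$, each contained in the interior $V_j$ of an observed compact set. Let $\chi_N^j$ be the cutoffs of Lemma~\ref{l:test}(d) for $K_j\subset V_j$. If $f$ is supported in $K$, then
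\[
f=\sum_jf_j,\qquad f_j=f\,\chi^j_N\prod_{i<j}(1-\chi^i_N).
\]
Each $f_j$ is supported in $V_j$ and satisfies $|f_j|_N\le C^N|f|_N$. It remains to add up the inequalities \eqref{e:obs} for the $f_j$.
\end{proof}

\subsection{Propagation across non-characteristic hypersurfaces}

We use the linear Cauchy--Kovalevskaya theorem in its usual uniform form, see \cite[Theorem~9.4.5]{Hor90}.

\begin{theorem}[Cauchy--Kovalevskaya]\label{t:CK}
Let $Q=\partial_n^2+\sum_{|\alpha|\le2,\,\alpha_n<2}a_\alpha\partial^\alpha$, where the $a_\alpha$ are holomorphic and bounded by $b$ in the ball $\{|z|<R\}$ of $\C^n$. There are $r_0\in\,]0,R[$ and $C>0$, depending only on $n,b,R$, with the following property. For every bounded holomorphic function $G$ on this ball, the problem
\[
Qw=G,\qquad w=\partial_nw=0\ \text{ on }\{z_n=0\}
\]
has a holomorphic solution in $\{|z|<r_0\}$, and $\sup|w|\le C\sup|G|$.
\end{theorem}

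The next result is the core of the paper.

\begin{theorem}\label{t:holmgren}
Let $\phi\in C^\infty(Z;\R)$. If $\phi|_\Sigma$ has a local maximum at $z_0\in\Sigma$, then $p(z_0,d\phi(z_0))=0$.
\end{theorem}

\begin{proof}
We assume that $p(z_0,d\phi(z_0))\ne0$ and prove that $z_0$ is observed, which is a contradiction. Write $B_r$ for the real open ball of radius $r$ about $0$.

\medskip\noindent\emph{Coordinates.}
Choose a chart $y=(y',y_n)$ centered at $z_0$ with $d\phi(0)=dy_n$. For some $c>0$ we have $y_n\le c|y|^2$ on $\Sigma$ near $0$. In the chart $z'=y'$, $z_n=y_n-(c+1)|y|^2$, we get
\begin{equation}\label{e:convex}
\Sigma\cap B_{2R}\subset\{z_n\le-|z'|^2\}
\end{equation}
for $R\le1/2$ small enough. The coefficient $a$ of $\partial_n^2$ in $P^t$ does not vanish at $0$. After shrinking $R$, the function $1/a$ and the coefficients of $P^t$ are holomorphic and bounded for $|z|<2R$. Theorem~\ref{t:CK} then applies to $a^{-1}P^t$ in the ball of radius $R$ centered at $(0,-\eta)$, with $r_0$ and $C$ independent of $\eta\in\,]0,R[$. Put $r=r_0/3$ and fix $\eta>0$ with $\eta+\eta^2<r^2$. The compact set
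\[
K_0=\{-\eta\le z_n\le-|z'|^2\}\cup\overline{B}_{\eta/2}
\]
lies in $B_r$. Let $\chi=\chi_{N+2}$ be the cutoff of Lemma~\ref{l:test}(d) for $K_0\subset B_r$. It equals $1$ on an open set $O\supset K_0$ that does not depend on $N$. By \eqref{e:convex}, the compact set
\[
K=\big(\overline B_r\cap\{z_n\ge-\eta\}\big)\setminus O
\]
is disjoint from $\Sigma$. It is therefore observed, by Lemma~\ref{l:local}.

\medskip\noindent\emph{Duality.}
For $\zeta\in\R^n$, solve
\[
P^tw=G:=(z_n+\eta)^{N+1}e^{-iz\cdot\zeta},\qquad w=\partial_nw=0\ \text{ on }\{z_n=-\eta\}.
\]
We have $|G|\le e^{|\zeta|}$ on the complex ball of radius $R$ centered at $(0,-\eta)$. Hence $w$ is holomorphic and bounded by $Ce^{|\zeta|}$ for $|z|<2r$.

Let $j\ge2$ be the order of vanishing of $w$ on $\{z_n=-\eta\}$. Since $a\neq0$, the order of vanishing of $P^tw$ is exactly $j-2$, so $j=N+3$. Consequently the functions
\[
w_+=\mathbf 1_{\{z_n>-\eta\}}w,\qquad G_+=\mathbf 1_{\{z_n>-\eta\}}G
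\]
are of class $C^{N+2}$ and $C^N$ on $B_{2r}$, and $P^tw_+=G_+$. By Lemma~\ref{l:test}(b), both $|w_+|_{N+2,\overline B_r}$ and $|G_+|_{N,\overline B_r}$ are at most $C^Ne^{|\zeta|}$. Set
\[
\psi=P^t(\chi w_+)-\chi G_+ .
\]
This function vanishes on $O$, outside $B_r$, and where $z_n<-\eta$. Thus it is supported in $K$, and Lemma~\ref{l:test} gives $|\psi|_N\le C^Ne^{|\zeta|}$.

Let $u\in\mathscr S$ and $v=(z_n+\eta)_+^{N+1}\chi u$. As $\chi w_+\in C^2_c$, we have $\int u\,P^t(\chi w_+)=0$, that is,
\[
\widehat v(\zeta)=\int u\,\chi G_+=-\int u\,\psi .
\]
Since $K$ is observed, for each $\eps_1>0$ there is $A_1$ such that
\begin{equation}\label{e:fourier}
|\widehat v(\zeta)|\le C^Ne^{|\zeta|}\big(A_1^N\nor{u}{L^2(W)}+\eps_1^N\nor{u}{L^2(Z)}\big),\qquad\zeta\in\R^n .
\end{equation}
We also have $\nor{\widehat v}{L^2}\le C\nor{u}{L^2(Z)}$, because $|z_n+\eta|\le1$ on $B_r$.

\medskip\noindent\emph{Return to test functions.}
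Let $f\in C^N$ be supported in $\overline B_{\eta/2}$, and put $F=(z_n+\eta)^{-N-1}f$. Since $|z_n+\eta|\ge\eta/4$ for complex $|z|<3\eta/4$, Lemma~\ref{l:test}(a),(b) gives $|F|_N\le C^N|f|_N$. Using $|\zeta|^N\le n^{N/2}\sum_j|\zeta_j|^N$ and $|\partial_j^NF|\le N!\,|F|_N$, we obtain
\[
\nor{\widehat F}{L^\infty}\le C^N|f|_N,\qquad \big\||\zeta|^N\widehat F\big\|_{L^2}\le(CN)^N|f|_N .
\]
As $\chi=1$ and $z_n+\eta>0$ on the support of $f$,
\[
\int uf=\int vF=(2\pi)^{-n}\int\widehat v(\zeta)\widehat F(-\zeta)\,d\zeta .
\]
Split the last integral at $|\zeta|=\beta N$, with $\beta>0$. Inside the ball, whose volume is at most $Ce^{n\beta N}$, use \eqref{e:fourier}. Outside it, use the Cauchy--Schwarz inequality. This gives a constant $C_1$, independent of $\beta$ and $\eps_1$, such that
\[
\Big|\int uf\Big|\le\Big[\big(C_1e^{(n+1)\beta}\big)^N\big(A_1^N\nor{u}{L^2(W)}+\eps_1^N\nor{u}{L^2(Z)}\big)+\Big(\frac{C_1}{\beta}\Big)^N\nor{u}{L^2(Z)}\Big]|f|_N .
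\]
Given $\eps>0$, choose first $\beta=2C_1/\eps$ and then $\eps_1=\eps/(2C_1e^{(n+1)\beta})$. The coefficient of $\nor{u}{L^2(Z)}$ in the bracket becomes $2(\eps/2)^N\le\eps^N$. Hence $\overline B_{\eta/2}$ is observed, and so is $z_0$.
\end{proof}

\section{The hypoelliptic wave equation, proof of Theorem~\ref{t:spectral}}\label{s:wave}

We apply Section~\ref{s:holmgren} with
\[
Z=\,]-T,T[\times\M,\qquad W=\,]-T,T[\times\omega,\qquad P=\partial_t^2+\L .
\]
The principal symbol is $p(t,x,\tau,\xi)=-\tau^2+\sum_i\langle\xi,X_i(x)\rangle^2$.

\subsection{Step 1: Propagation along horizontal paths}

The only properties of $\Sigma$ used in the next lemma are that it is closed in $Z$ and satisfies the conclusion of Theorem~\ref{t:holmgren}.

\begin{lemma}\label{l:geom}
If $(0,x_0)\in\Sigma$ and $d_\L(x_0,x_1)<T$, then $(t,x_1)\in\Sigma$ for some $t\in\,]-T,T[$.
\end{lemma}

\begin{proof}
Embed $\M$ smoothly in some $\R^D$, and use the Euclidean norm, scalar product and distance. For $x\in\M$ and $\xi\in\R^D$, put $q(x,\xi)=\big(\sum_i(\xi\cdot X_i(x))^2\big)^{1/2}$. The $X_i$ are bounded Lipschitz maps from $\M$ to $\R^D$, so
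\[
q(x,\xi)\le C|\xi|,\qquad |q(x,\xi)-q(y,\xi)|\le C|x-y||\xi| .
\]
Let $\gamma$ be a horizontal path from $x_0$ to $x_1$ of length $L<T$. By the Cauchy--Schwarz inequality, almost everywhere and for all $\xi$,
\[
|\xi\cdot\dot\gamma|\le q(\gamma,\xi)\sqrt{g(\gamma,\dot\gamma)} .
\]
Cut $\gamma$ into $J$ arcs of length $h=L/J$, with endpoints $y_0=x_0,y_1,\dots,y_J=x_1$. The arc issued from $y_j$ stays within distance $Ch$ of $y_j$. Integrating over it, we get, for any $x\in\M$ and $\xi=x-y_j$,
\begin{equation}\label{e:arc}
|\xi\cdot(y_{j+1}-y_j)|\le h\,q(x,\xi)+Ch|\xi|(|\xi|+h).
\end{equation}

The set $\Sigma'=\Sigma\cup\{(t,x)\in\R\times\M:|t|\ge T\}$ is closed in $\R\times\R^D$. Starting from $t_0=0$, we construct times $t_j$ with $|t_j|\le jh$ for which
\[
\delta_j=\dist\big((t_j,y_j),\Sigma'\big)^2
\]
stays small. We have $\delta_0=0$. Suppose that $j<J$, that $t_j$ is constructed, and that $\delta_j<(T-L)^2$. Let $(t,x)$ be a point of $\Sigma'$ nearest to $(t_j,y_j)$. Then $|t|<T$, so $(t,x)\in\Sigma$. Theorem~\ref{t:holmgren}, applied with $\phi=-|\cdot-(t_j,y_j)|^2$, gives
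\[
q(x,\xi)=|t-t_j|,\qquad\text{where }\xi=x-y_j .
\]
Set $t_{j+1}=t_j+h$ if $t\ge t_j$, and $t_{j+1}=t_j-h$ otherwise. Using \eqref{e:arc}, $|\xi|^2\le\delta_j$ and the boundedness of $\M$, we find
\begin{align*}
\delta_{j+1}&\le(|t-t_j|-h)^2+|\xi-(y_{j+1}-y_j)|^2\\
&\le\delta_j-2h|t-t_j|+2h\,q(x,\xi)+Ch|\xi|^2+Ch^2\ \le\ (1+C_2h)\delta_j+C_2h^2,
\end{align*}
with $C_2$ independent of $j$ and $J$. By induction, $\delta_j\le h\big((1+C_2h)^j-1\big)\le he^{C_2L}$. For large $J$ this is less than $(T-L)^2$, so the construction continues up to $j=J$.

Letting $J\to\infty$, we see that the compact set $[-L,L]\times\{x_1\}$ is at distance zero from $\Sigma'$. It therefore meets $\Sigma'$, and since $L<T$ it meets $\Sigma$.
\end{proof}

For every $x_0\in\M$ there is $x_1\in\omega$ with $d_\L(x_0,x_1)<T$. As $\Sigma\cap W=\emptyset$, Lemma~\ref{l:geom} yields
\begin{equation}\label{e:slice}
\Sigma\cap(\{0\}\times\M)=\emptyset .
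\end{equation}

\subsection{Step 2: An $L^2$ estimate near $t=0$}\label{s:step2}

We write $\nor{v}{*}=\nor{v}{L^2(]-T,T[;H^{1/k}(\M))}+\nor{\partial_tv}{L^2(Z)}$.

\begin{proposition}\label{p:L2}
There are $T_0\in\,]0,T[$, $A>1$ and $C>0$ such that, for all $N\ge1$, all $u\in\mathscr S$ and all $v\in C^\infty([-T,T]\times\M)$,
\begin{equation}\label{e:L2}
\nor{u}{L^2(]-T_0,T_0[\times\M)}\le A^N\nor{u}{L^2(W)}+C\nor{u-v}{L^2(Z)}+CN^{-1/k}\nor{v}{*}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\M$ is compact, it suffices to bound the $L^2$ norm of $u$ on a neighborhood of each point $(0,x_0)$. Work in a product chart $z=(t,x)$. By \eqref{e:slice} and Lemma~\ref{l:local}, the point $(0,x_0)$ has an observed compact neighborhood in this chart. Let $\chi_N$ be cutoffs as in Lemma~\ref{l:test}(d), supported in that neighborhood and equal to $1$ on a fixed smaller one. By Plancherel's theorem, it suffices to bound $\widehat{\chi_Nu}$ in $L^2$.

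By Lemma~\ref{l:test}(a),(b), we have $|\chi_Ne^{-iz\cdot\zeta}|_N\le C^Ne^{|\zeta|}$. Hence \eqref{e:obs}, with $\eps$ small enough, gives $A$ such that
\[
\nor{\widehat{\chi_Nu}}{L^2(|\zeta|\le N)}\le A^N\nor{u}{L^2(W)}+2^{-N}\nor{u}{L^2(Z)} .
\]
Since $2^{-N}\le N^{-1/k}\le 1$, the last term is at most $\nor{u-v}{L^2(Z)}+CN^{-1/k}\nor{v}{*}$.

For the high frequencies, write $u=(u-v)+v$ to get
\[
\nor{\widehat{\chi_Nu}}{L^2(|\zeta|>N)}\le C\nor{u-v}{L^2(Z)}+CN^{-1/k}\nor{\chi_Nv}{H^{1/k}(\R^n)} .
\]
The $\chi_N$ are bounded in $C^1$ and have support in a fixed compact set. So they are uniformly bounded multipliers of $L^2$ and $H^1$, and hence of $H^{1/k}$. Together with $\langle(\tau,\xi)\rangle^{1/k}\le\langle\tau\rangle+\langle\xi\rangle^{1/k}$, this gives $\nor{\chi_Nv}{H^{1/k}(\R^n)}\le C\nor{v}{*}$, which completes the proof.
\end{proof}

\subsection{Step 3: Energy estimates}\label{s:step3}

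If $u_0=\sum_ja_j\varphi_j$ and $u_1=\sum_jb_j\varphi_j$, the solution of \eqref{e:wave} is
\[
u(t)=\sum_j\Big(a_j\cos(t\sqrt{\lambda_j})+b_j\frac{\sin(t\sqrt{\lambda_j})}{\sqrt{\lambda_j}}\Big)\varphi_j ,
\]
where the quotient is read as $t$ when $\lambda_j=0$. Fix $S>0$. The two terms in each parenthesis are orthogonal in $L^2(-S,S)$, by parity. The functions
\[
\nu\mapsto\int_{-S}^S\cos^2(t\nu)\,dt,\qquad \nu\mapsto(1+\nu^2)\int_{-S}^S\frac{\sin^2(t\nu)}{\nu^2}\,dt
\]
are continuous and positive on $[0,+\infty[$, and tend to $S$ at infinity. Therefore
\begin{equation}\label{e:energy}
C_S^{-1}\nor{U}{0}\le\nor{u}{L^2(]-S,S[\times\M)}\le C_S\nor{U}{0}.
\end{equation}
In particular, $u\in\mathscr S$ whenever $U\in L^2\times\H^{-1}_\L$.

\begin{proof}[Proof of Theorem~\ref{t:spectral}]
Let $\mu\ge1$, and let $v=\Pi_\mu u$ be the solution with data $\Pi_\mu U$. It is a finite sum of smooth functions. The subelliptic estimate \eqref{e:sub} gives
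\[
\nor{v(t)}{H^{1/k}(\M)}\le C\mu\nor{v(t)}{L^2(\M)} .
\]
Moreover, $\partial_tv$ is the solution with data $(\Pi_\mu u_1,-\L\Pi_\mu u_0)$, whose norm $\nor{\cdot}{0}$ is at most $\mu\nor{U}{0}$. By \eqref{e:energy} with $S=T$,
\[
\nor{v}{*}\le C\mu\nor{U}{0},\qquad \nor{u-v}{L^2(Z)}\le C\nor{(1-\Pi_\mu)U}{0}.
\]
Insert these bounds in \eqref{e:L2}, and apply \eqref{e:energy} with $S=T_0$ to the left-hand side. For some $C_3\ge1$, independent of $N$, $\mu$ and $U$, we obtain
\[
\nor{U}{0}\le C_3A^N\nor{u}{L^2(W)}+C_3\nor{(1-\Pi_\mu)U}{0}+C_3\,\mu N^{-1/k}\nor{U}{0}.
\]
Choose $N=\lceil(2C_3\mu)^k\rceil$. The last term is then at most $\frac12\nor{U}{0}$ and can be absorbed, while $A^N\le Ae^{\kappa\mu^k}$ with $\kappa=(2C_3)^k\log A$. This proves \eqref{e:spectral}, and with it Theorem~\ref{t:main}.
\end{proof}

\end{document}
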